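\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\bk}{{\bf k}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calJ}{{\mathcal J}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Wc}{W_C}
\newcommand{\Wcm}{W_C^-}
\newcommand{\mc}{m_C}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Conjugacy classes and Bruhat cells]
{On conjugacy classes and Bruhat cells: an elementary proof of the Chan--Lu--To theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a conjugacy class in a connected semi-simple group with opposite Borel subgroups $B, B^-$ and Weyl group $W$. Chan, Lu, and To showed that $C$ meets $BwB^-$ exactly when $w$ lies below a certain involution $\mc$ in the Bruhat order, and that $\mc$ is longer than all its other conjugates in $W$. We derive this in a few lines from the factorization of a maximal unipotent subgroup into root subgroups, without the Geck--Pfeiffer theory of conjugacy classes in $W$. We also give a case-free proof of their classification of the elements of $W$ with this maximality property, and a direct proof of their theorem on involutions for $SL(n+1,\bk)$.
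\end{abstract}

\maketitle

\section{Introduction}

\subsection{The set up and the results}

Fix an algebraically closed field $\bk$ of any characteristic and a connected semi-simple algebraic group $G$ over $\bk$. Choose opposite Borel subgroups $B$ and $B^-$, and put $H=B\cap B^-$ and $W=N_G(H)/H$. The Bruhat order is given by $v\le w$ if $BvB\subset\overline{BwB}$. To a conjugacy class $C$ of $G$ one attaches the sets
\[
\Wc=\{w\in W: C\cap BwB\ne\emptyset\},\qquad
\Wcm=\{w\in W: C\cap BwB^-\ne\emptyset\}.
\]
The cells $BwB$ cut the irreducible variety $C$ into finitely many locally closed pieces, so exactly one piece $C\cap B\mc B$ is dense in $C$. This defines the element $\mc\in W$ of N.~Cantarini, G.~Carnovale, and M.~Costantini \cite{CCC}. Write $\calO_w$ for the conjugacy class of $w$ in $W$, and let $\calM$ be the set of $m\in W$ that are strictly longer than every other element of $\calO_m$.

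The main theorem of K.~Y.~Chan, J.-H.~Lu, and S.~K.-M.~To \cite[Theorem 2.5, Corollary 2.11, Lemma 3.1]{CLT}, which answers a question from Poisson geometry \cite{EL}, says that for every $C$,
\begin{equation}\label{eq-main}
\Wcm=\{w\in W: w\le\mc\},\qquad \mc\in\calM,\qquad \mc^2=1.
\end{equation}
We prove \eqref{eq-main} in Theorem~\ref{th-main} and Corollary~\ref{co-inv}, using only the textbook facts recalled in \S\ref{subsec-notation}.

In \cite{CLT}, each assertion in \eqref{eq-main} rests on an outside result. The first uses V.~Deodhar's criterion \cite{De} for $BvB$ to meet $BwB^-$. The third uses the theorem that every element of $W$ is conjugate to its inverse \cite[Corollary 3.2.14]{GP}. The second, which is the deepest, uses the theorem of M.~Geck, S.~Kim, and G.~Pfeiffer \cite{GKP} on elements of extremal length in twisted conjugacy classes. That theorem was first proved type by type, with computer calculations, and later uniformly by X.~He and S.~Nie \cite{HN}. W.~Malten \cite[\S1 and Proposition 3.12]{Ma} has pointed out that its use in \cite[Propositions 2.8 and 2.9]{CLT} needs a correction, which he supplies by means of cyclic shifts. The simplest earlier proof of \eqref{eq-main} known to us is the combination of \cite{CLT}, \cite{HN}, and \cite{Ma}.

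That proof moves through $\calO_w$ in small steps, controlling lengths so as to remain in $\Wc$. Our observation is that one need only land in $\Wcm$, and that this takes a single step. If $C$ contains $\dot wu$, with $u$ in the unipotent radical of $B$, then after conjugation by any $\dot x\in N_G(H)$ the factor $u$ splits into a lower and an upper triangular part, and the upper part can be conjugated round to the left. Such manipulations are routine in the subject (compare E.~Ellers and N.~Gordeev \cite{EG1}), but we have not seen them put to this use. For the first assertion of \eqref{eq-main} we keep the passage from $BwB^-B$ to $BwB^-$ made in \cite{CLT}, and replace Deodhar's criterion by standard arguments with the big cell and a contracting cocharacter.

In \S\ref{sec-M} we prove the classification \cite[Theorem 3.6]{CLT}, which identifies $\calM$ with an explicit collection $\calJ$ of sets of simple roots. The proof in \cite{CLT} goes through Carnovale's table of $\calJ$ \cite[Corollary 4.2]{Ca}, and in types $D_{2m}$ and $E_7$ it also needs results of S.~Perkins and P.~Rowley \cite{PR}. Our proof of Theorem~\ref{th-class} is independent of the type. Its tools come from the theory of restricted roots of S.~Araki \cite{Ar} and A.~Heck \cite{Hk}. In fact the members of $\calJ$ are the generalized Satake diagrams, in the sense of V.~Regelskis and B.~Vlaar \cite{RV}, whose diagram automorphism is the opposition involution.

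In \S\ref{sec-SL} we take $G=SL(n+1,\bk)$ and prove \cite[Theorem 4.2 and Corollary 4.3]{CLT}, which determine $\mc$ and all the involutions in $\Wc$. The proof in \cite{CLT} invokes a general criterion of Ellers and Gordeev \cite[Theorem 3.20]{EG2}; see also \cite{EG3} for the big cell. Here the criterion is replaced by a short lemma on the rational canonical form.

\subsection{Notation}\label{subsec-notation}

Let $\Gamma\subset\Delta^+\subset\Delta$ be the simple roots, the positive roots, and the roots given by $(B,H)$, and let $\la\,,\ra$ be a $W$-invariant inner product on their real span. We write $s_\alpha$ for the reflection in $\alpha\in\Delta$, $l$ for the length function, and $\dot w$ for a representative of $w\in W$ in $N_G(H)$. The identity counts as an involution. For $J\subset\Gamma$, let $w_J$ be the longest element of $\la s_\alpha:\alpha\in J\ra$, and put $w_0=w_\Gamma$. The involution $w_J$ maps $J$ to $-J$ and preserves the sign of every root outside $\Z J$. Elementary properties of root systems \cite[Chapter VI, \S1]{Bo} are used freely.

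Let $U$ and $U^-$ be the unipotent radicals of $B$ and $B^-$, and let $U_\alpha$ be the root subgroup of $\alpha$. Apart from the Bruhat decomposition, we need the following facts \cite[Chapter 8]{Sp}.
\begin{itemize}
\item[(F1)] $B^-B$ is open in $G$.
\item[(F2)] $U$ is the product of the $U_\alpha$, $\alpha>0$, taken in any order, and $\dot xU_\alpha\dot x^{-1}=U_{x\alpha}$ for $x\in W$.
\item[(F3)] There is a cocharacter $\lambda$ of $H$ such that $\lim_{t\to0}\lambda(t)u\lambda(t)^{-1}=1$ for all $u\in U^-$. (Any strictly antidominant $\lambda$ will do.)
\item[(F4)] If $v<w$, then $l(v)<l(w)$. If $l(vw)=l(v)+l(w)$, then $BvBwB=BvwB$.
\end{itemize}

\section{The set $\Wcm$ and the element $\mc$}\label{sec-main}

\subsection{$\Wcm$ and the conjugates of $\mc$}

\begin{theorem}\label{th-main}
For any conjugacy class $C$ of $G$,

1) $\Wcm=\{w\in W: w\le\mc\}$;

2) $\calO_w\subset\Wcm$ for all $w\in\Wc$;

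3) $\mc\in\calM$.
\end{theorem}

\begin{proof}
1) The closed set $X=\overline{B\mc B}$ contains $C$ and is stable under left and right multiplication by $B$. One has $w\le\mc$ if and only if $\dot w\in X$.

Suppose that $\dot w\in X$. Its open neighborhood $\dot wB^-B$ then meets $B\mc B$, so $B\mc B\subset BwB^-B$. Hence $C$ contains an element $gb$ with $g\in BwB^-$ and $b\in B$, and $bg\in C\cap BwB^-$.

Conversely, suppose that $b\dot wu\in C$ with $b\in B$ and $u\in U^-$. Then $\dot wu\in X$, so $\dot w\lambda(t)u\lambda(t)^{-1}\in H\dot wuH\subset X$ for all $t\ne0$. Letting $t\to0$ gives $\dot w\in X$.

2) Let $w\in\Wc$ and $x\in W$. Conjugating a point of $C\cap U\dot wHU$ by an element of $U$, we find $yu\in C$, where $y\in N_G(H)$ represents $w$ and $u\in U$. Apply (F2), putting first the positive roots $\alpha$ with $x\alpha<0$. This gives $\dot xu\dot x^{-1}=u_-u_+$ with $u_-\in U^-$ and $u_+\in U$. With $y'=\dot xy\dot x^{-1}$, the class $C$ contains $\dot x(yu)\dot x^{-1}=y'u_-u_+$, and therefore it contains
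\[
u_+\,y'\,u_-\in B\,xwx^{-1}B^-.
\]

3) Since $\mc\in\Wc$, parts 1) and 2) give $v\le\mc$ for every $v\in\calO_{\mc}$. So $l(v)<l(\mc)$ unless $v=\mc$.
\end{proof}

\subsection{$\mc$ is an involution}

For $m\in W$ and $J\subset\Gamma$, set
\[
J_m=\{\alpha\in\Gamma: m\alpha=\alpha\},\qquad m_J=w_0w_J.
\]
As in \cite{CLT}, say that $J$ has \emph{Property (1)} if $w_0\alpha=w_J\alpha$ for all $\alpha\in J$, that is, if $m_J$ fixes $J$ pointwise. The further condition $-w_0J=J$ imposed in \cite{CLT} is then automatic. For involutions, the next lemma goes back to T.~A.~Springer \cite[Proposition 3.5]{S85}. Here $m^2=1$ is a conclusion rather than a hypothesis.

\begin{lemma}\label{le-mJ}
1) If $m\in\calM$ and $J=J_m$, then $m=m_J$ and $J$ has Property (1).

2) If $J$ has Property (1) and $m=m_J$, then $m^2=1$, and $m$ fixes the roots in $\Z J$ and changes the sign of all other roots. In particular $J_m=J$.
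\end{lemma}

\begin{proof}
In both parts $m$ fixes $\Z J$ pointwise, and so commutes with $w_J$.

1) If $\alpha\in\Gamma$ and $m\alpha>0$, then $l(s_\alpha ms_\alpha)\ge l(ms_\alpha)-1=l(m)$. Hence $s_\alpha ms_\alpha=m$, which forces $m\alpha=\alpha$. Thus for $\beta\in\Gamma\setminus J$ the root $m\beta$ is negative. It lies outside $\Z J$, so $w_Jm\beta<0$. For $\beta\in J$ one also has $w_Jm\beta=w_J\beta<0$. Therefore $mw_J=w_Jm=w_0$. So $m_J=m$, and this element fixes $J$ pointwise.

2) One has $m^2=(mw_J)^2=w_0^2=1$. The sign of a root outside $\Z J$ is kept by $w_J$ and changed by $w_0$.
\end{proof}

Together with Theorem~\ref{th-main}, this completes the proof of \eqref{eq-main}:

\begin{corollary}\label{co-inv}
One has $\mc^2=1$ for every conjugacy class $C$ of $G$.
\end{corollary}

\subsection{Twisted classes}

Let $\delta$ be an automorphism of $G$ preserving $B$ and $H$, and let $C$ be an orbit of the action $g\cdot h=\delta(g)hg^{-1}$. Then $C$ is irreducible, and $gh\in C$ if and only if $\delta(h)g\in C$. Theorem~\ref{th-main} holds for $C$, with $\calO_w$ replaced by $\{\delta(x)wx^{-1}:x\in W\}$ in the statement and in the definition of $\calM$. Indeed, in the proof of 1) replace $bg$ by $\delta(b)g$. In the proof of 2) use twisted conjugation, take $y'=\delta(\dot x)y\dot x^{-1}$, and end with $\delta(u_+)y'u_-$. This recovers the twisted description of $\Wcm$ in \cite[\S2.4]{CLT}, as well as \cite[Corollary 2.15]{CLT}.

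\section{The classification of the elements of $\calM$}\label{sec-M}

\subsection{The set $\calJ$}

The following condition is that of \cite{CLT}, where it is traced to \cite[Lemma 4.1]{Ca}.

\begin{definition}
Let $J\subset\Gamma$. Call a pair $(\alpha,\beta)$, with $\alpha\in J$ and $\beta\in\Gamma\setminus J$, \emph{forbidden} if

a) $\alpha$ and $\beta$ have the same length and are not orthogonal;

b) $\alpha$ and $\beta$ are both orthogonal to $J\setminus\{\alpha\}$;

c) $-w_0\beta=\beta$.

\noindent
The set $J$ has \emph{Property (2)} if it admits no forbidden pair. We denote by $\calJ$ the collection of those $J$ that have both Property (1) and Property (2).
\end{definition}

The next lemma is noted in \cite[\S2.2]{RV}. We include a proof.

\begin{lemma}\label{le-angle}
Let $J\in\calJ$, $\beta\in\Gamma\setminus J$, and $\beta'=-m_J\beta$. Then either $\beta'=\beta$ or $\la\beta,\beta'\ra\le0$.
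\end{lemma}

\begin{proof}
Suppose not. Having equal length, $\beta$ and $\beta'$ then make an angle of $\pi/3$. So $\gamma=\beta'-\beta$ is a root of the same length, not orthogonal to $\beta$. The involution $m_J$ fixes $\gamma$, so $\gamma\in\Z J$ by Lemma~\ref{le-mJ}.

For $\alpha\in J$, the equality $m_J\alpha=\alpha$ gives $\la\alpha,\beta'\ra=-\la\alpha,\beta\ra$, whence
\[
\cos\angle(\alpha,\gamma)=-2\cos\angle(\alpha,\beta).
\]
The cosine of the angle between distinct simple roots is either $0$ or at most $-1/2$. So each $\alpha\in J$ is either orthogonal to both $\beta$ and $\gamma$, or equal to $\gamma$. As $0\ne\gamma\in\Z J$, the second case must occur. Thus $\gamma\in J$, and $(\gamma,\beta)$ satisfies a) and b).

Finally, modulo $\Z J$ one has $\beta\equiv\beta'=-w_0w_J\beta\equiv-w_0\beta$. Since $\beta$ and $-w_0\beta$ are simple and $\beta\notin J$, they are equal. Hence $(\gamma,\beta)$ is forbidden, a contradiction.
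\end{proof}

\subsection{The longest conjugates of $m_J$}

Let $J$ have Property (1), and put $m=m_J$. Call $x\in W$ \emph{adapted} if the set
\[
P_x=\{\beta\in x\Delta^+: m\beta\ne\beta\}
\]
is stable under $-m$. By Lemma~\ref{le-mJ}, the identity is adapted.

\begin{lemma}\label{le-adapted}
For all $x\in W$ one has $l(x^{-1}mx)\le l(m)$, with equality if and only if $x$ is adapted.
\end{lemma}

\begin{proof}
Counting inversions gives
\[
l(x^{-1}mx)=|\{\beta\in x\Delta^+: -m\beta\in x\Delta^+\}|\le|P_x|,
\]
with equality exactly when $x$ is adapted. The number $|P_x|$ is half the number of roots not fixed by $m$, so $|P_x|=|P_1|=l(m)$.
\end{proof}

\subsection{The bijection between $\calM$ and $\calJ$}

\begin{theorem}\label{th-class}
The maps $m\mapsto J_m$ and $J\mapsto m_J$ are mutually inverse bijections between $\calM$ and $\calJ$.
\end{theorem}

\begin{proof}
Let $J$ have Property (1), put $m=m_J$, and let $Z$ be the centralizer of $m$ in $W$. By Lemmas~\ref{le-mJ} and~\ref{le-adapted}, it suffices to show that $J$ has Property (2) if and only if every adapted element lies in $Z$.

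Suppose that $(\alpha,\beta)$ is forbidden. Then $w_J\beta=\alpha+\beta$, $w_0\alpha=w_J\alpha=-\alpha$, and $w_0\beta=-\beta$. So $-m$ interchanges $\beta$ and $\alpha+\beta$. Let $x=w_{\{\alpha,\beta\}}=s_{\alpha+\beta}$. The set $P_x$ is obtained from $P_1$ by replacing $\beta$ and $\alpha+\beta$ with their negatives, so $x$ is adapted. But $mxm^{-1}=s_\beta\ne x$.

Now suppose that $J$ has Property (2), and let $x$ be adapted. We must show that $Zx=Z$. All elements of $Zx$ are adapted, by Lemma~\ref{le-adapted}. Let $\rho$ be half the sum of the positive roots, and choose $x$ within its coset so that $\la x\rho,\rho\ra$ is maximal. Put $v=x\rho$, so that $x\Delta^+=\{\gamma\in\Delta:\la v,\gamma\ra>0\}$.

Assume that $x\ne1$. Then $\la v,\beta\ra<0$ for some $\beta\in\Gamma$. Put $\beta'=-m\beta$. If $\beta'=\pm\beta$, let $z=s_\beta$. Otherwise $\beta\notin J$, and since $1$ and $x$ are adapted, $\beta'>0$ and $\la v,\beta'\ra<0$. In this case Lemma~\ref{le-angle} allows us to define
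\[
z=\begin{cases}
s_\beta s_{\beta'} & \text{if } \la\beta,\beta'\ra=0,\\
s_{\beta+\beta'} & \text{if } \la\beta,\beta'\ra<0 \quad(\text{so that $\beta+\beta'$ is a root}).
\end{cases}
\]
(These are the classical lifts of restricted reflections; compare \cite{Ar,Hk}.) In all cases $z\in Z$, because $-m$ interchanges $\beta$ and $\beta'$. Moreover $zv-v$ is a combination of positive roots with positive coefficients, since $s_\gamma v-v$ is a positive multiple of $\gamma$ whenever $\la v,\gamma\ra<0$. So $\la zx\rho,\rho\ra>\la x\rho,\rho\ra$, against the choice of $x$. Hence $x=1$.
\end{proof}

\section{The case of $G=SL(n+1,\bk)$}\label{sec-SL}

\subsection{Notation}

Put $N=n+1$. Let $B$ be the upper triangular subgroup and $H$ the diagonal subgroup, so that $W=S_N$ and the simple root $\alpha_i$ corresponds to the transposition $(i,i+1)$. For an involution $w$, let $l_2(w)$ be its number of $2$-cycles. For a conjugacy class $C$ and $g\in C$, put
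\[
r(C)=\min_{c\in\bk}\rank(g-cI).
\]
View $\bk^N$ as a $\bk[T]$-module with $T$ acting by $g$. Then $\dim\ker(g-cI)$ is the number of invariant factors vanishing at $c$. The non-constant invariant factors have a common root, so there are $N-r(C)$ of them. In particular, the module can be generated by $N-r(C)$ elements.

\subsection{The theorem and a consequence}

\begin{theorem}\label{th-SL}
An involution $w\in S_N$ belongs to $\Wc$ if and only if $l_2(w)\le r(C)$.
\end{theorem}

The proof is given in \S\ref{subsec-proof}. For $0\le p\le\lfloor N/2\rfloor$, let
\[
m_p=(1,N)(2,N-1)\cdots(p,N+1-p).
\]

\begin{corollary}
One has $\mc=m_q$, where $q=\min\{r(C),\lfloor N/2\rfloor\}$.
\end{corollary}

\begin{proof}
We have $m_p=m_J$ for $J=\{\alpha_i: p<i<N-p\}$, and $m_p$ fixes $J$ pointwise. So $l(m_p)$ increases strictly with $p$, and $m_p$ has maximal length in its class by Lemma~\ref{le-adapted}. Every involution is conjugate to some $m_p$, so \eqref{eq-main} gives $\mc=m_p$ for some $p$. By Theorem~\ref{th-SL}, $p\le q$ and $m_q\in\Wc$. The latter gives $m_q\le m_p$, so $q\le p$.
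\end{proof}

\subsection{Filtrations with cyclic quotients}

\begin{lemma}\label{le-cyclic}
Let $a_1,\ldots,a_t\in\{1,2\}$, and let $V$ be a $\bk[T]$-module of dimension $a_1+\cdots+a_t$ that can be generated by $t$ elements. Then there are submodules $0=V_0\subset V_1\subset\cdots\subset V_t=V$ such that each $V_i/V_{i-1}$ is cyclic of dimension $a_i$.
\end{lemma}

\begin{proof}
The case $t=1$ is trivial, so let $t\ge2$. Write $V=\bigoplus_{i=1}^t\bk[T]e_i$, where $e_i$ has annihilator $(f_i)$ and $f_1\mid\cdots\mid f_t$. We allow $f_i=1$. The mean of the $\deg f_i$ equals the mean of the $a_i$, which differs from $a_1$ by less than $1$. Hence $\deg f_1\le a_1\le\deg f_t$. As $\bk$ is algebraically closed, there is a polynomial $f$ of degree $a_1$ with $f_1\mid f\mid f_t$. The vector
\[
e_1+(f_t/f)\,e_t
\]
has annihilator $(f)$, so it generates a submodule $V_1$ of dimension $a_1$. The quotient $V/V_1$ is generated by the images of $e_2,\ldots,e_t$, and induction on $t$ applies to it.
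\end{proof}

\subsection{Proof of Theorem~\ref{th-SL}}\label{subsec-proof}

For necessity we repeat the argument of \cite[Lemma 4.1]{CLT}. If $w\in\Wc$, then $\dot wb\in C$ for some $b\in B$, and $\dot wb-cI$ has the same rank as $\dot w-cb^{-1}$. When $w(i)>i$, the lowest non-zero entry in column $i$ of $\dot w-cb^{-1}$ is in row $w(i)$. These $l_2(w)$ columns are therefore independent for every $c\in\bk$, so $l_2(w)\le r(C)$.

Conversely, assume that $l_2(w)\le r(C)$. We show that $w\in\Wc$ by induction on $l(w)$.

Suppose first that $w(i)\le i+1$ for all $i$. Then the orbits of $w$ are intervals. Let $a_1,\ldots,a_t\in\{1,2\}$ be their sizes, from left to right. Since $t=N-l_2(w)\ge N-r(C)$, Lemma~\ref{le-cyclic} applies to the module defined by $g\in C$. In each quotient $V_i/V_{i-1}$ take a basis of the form $(e)$ or $(e,Te)$, and lift these to a basis of $\bk^N$. The matrix $g'$ of $g$ in this basis lies in $C$, because $GL(N,\bk)=\bk^\times SL(N,\bk)$. It is block upper triangular, with diagonal blocks of sizes $a_1,\ldots,a_t$, and each block of size $2$ has the form $\left(\begin{smallmatrix}0&*\\1&*\end{smallmatrix}\right)$. Exchanging the two rows through each such block makes $g'$ upper triangular. So $g'\in\dot wB$.

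Otherwise, let $i$ be the largest index with $w(i)\ge i+2$, and put $s=s_{\alpha_i}$. Then $w(i+1)\le i+2\le w(i)$, so $w\alpha_i$ is negative and different from $-\alpha_i$. Hence $sw\alpha_i<0$ as well. Since $w=w^{-1}$, it follows that
\[
l(sws)=l(sw)-1=l(ws)-1=l(w)-2.
\]
The involution $sws$ has as many $2$-cycles as $w$, so by induction there is some $g\in C\cap B\,sws\,B$. By (F4), $\dot sg\dot s^{-1}\in C\cap BwB$. \qed

\begin{thebibliography}{CCC}

\bibitem[Ar]{Ar} S.~Araki, \emph{On root systems and an infinitesimal classification of irreducible symmetric spaces}, J. Math. Osaka City Univ. \textbf{13} (1962), 1--34.

\bibitem[Bo]{Bo} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, 1968.

\bibitem[CCC]{CCC} N.~Cantarini, G.~Carnovale, and M.~Costantini, \emph{Spherical orbits and representations of ${\mathcal U}_\varepsilon(\mathfrak g)$}, Transform. Groups \textbf{10} (2005), 29--62.

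\bibitem[Ca]{Ca} G.~Carnovale, \emph{Spherical conjugacy classes and involutions in the Weyl group}, Math. Z. \textbf{260} (2008), 1--23.

\bibitem[CLT]{CLT} K.~Y.~Chan, J.-H.~Lu, and S.~K.-M.~To, \emph{On intersections of conjugacy classes and Bruhat cells}, Transform. Groups \textbf{15} (2010), 243--260; arXiv:0906.2254.

\bibitem[De]{De} V.~Deodhar, \emph{On some geometric aspects of Bruhat orderings. I}, Invent. Math. \textbf{79} (1985), 499--511.

\bibitem[EG1]{EG1} E.~Ellers and N.~Gordeev, \emph{Intersection of conjugacy classes with Bruhat cells in Chevalley groups}, Pacific J. Math. \textbf{214} (2004), 245--261.

\bibitem[EG2]{EG2} E.~Ellers and N.~Gordeev, \emph{Intersection of conjugacy classes with Bruhat cells in Chevalley groups: the cases $SL_n(K)$, $GL_n(K)$}, J. Pure Appl. Algebra \textbf{209} (2007), 703--723.

\bibitem[EG3]{EG3} E.~Ellers and N.~Gordeev, \emph{Big and small elements in Chevalley groups}, J. Math. Sci. (N.Y.) \textbf{180} (2012), 315--329.

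\bibitem[EL]{EL} S.~Evens and J.-H.~Lu, \emph{Poisson geometry of the Grothendieck resolution of a complex semisimple group}, Mosc. Math. J. \textbf{7} (2007), 613--642.

\bibitem[GKP]{GKP} M.~Geck, S.~Kim, and G.~Pfeiffer, \emph{Minimal length elements in twisted conjugacy classes of finite Coxeter groups}, J. Algebra \textbf{229} (2000), 570--600.

\bibitem[GP]{GP} M.~Geck and G.~Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.

\bibitem[HN]{HN} X.~He and S.~Nie, \emph{Minimal length elements of finite Coxeter groups}, Duke Math. J. \textbf{161} (2012), 2945--2967; arXiv:1108.0282.

\bibitem[Hk]{Hk} A.~Heck, \emph{Involutive automorphisms of root systems}, J. Math. Soc. Japan \textbf{36} (1984), 643--658.

\bibitem[Ma]{Ma} W.~Malten, \emph{Minimally dominant elements of finite Coxeter groups}, arXiv:2110.09266.

\bibitem[PR]{PR} S.~Perkins and P.~Rowley, \emph{Minimal and maximal length involutions in finite Coxeter groups}, Comm. Algebra \textbf{30} (2002), 1273--1292.

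\bibitem[RV]{RV} V.~Regelskis and B.~Vlaar, \emph{Quasitriangular coideal subalgebras of $U_q(\mathfrak g)$ in terms of generalized Satake diagrams}, Bull. Lond. Math. Soc. \textbf{52} (2020), 693--715; arXiv:1807.02388.

\bibitem[S1]{S85} T.~A.~Springer, \emph{Some results on algebraic groups with involutions}, Adv. Stud. Pure Math. \textbf{6} (1985), 525--543.

\bibitem[S2]{Sp} T.~A.~Springer, \emph{Linear algebraic groups}, 2nd ed., Birkh\"auser, 1998.

\end{thebibliography}

\end{document}
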